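\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A renewal identity for skew products]{A renewal identity and short proofs of limit theorems for skew products with mixing base maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

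\maketitle

\begin{abstract}
We give shorter proofs of Hafouta's limit theorems for skew products whose base is a mixing shift and whose fiber maps expand on average. These are a central limit theorem with rates and its functional form, moderate deviations, concentration and moment inequalities, and scalar and vector valued almost sure invariance principles. The main tool is an exact renewal identity for the quenched moment generating function. Its weights are exponentially small, and each depends on finitely many coordinates of the base. Averaging the identity over an $\alpha$-mixing base bounds all cumulants by one induction, without multiple correlation estimates. The same identity gives Gou\"ezel's condition on characteristic functions. For $\phi$-mixing bases, one conditioning argument replaces the two cases treated in the original paper. Several of the original hypotheses turn out to be unnecessary.
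\end{abstract}

\section{Introduction and an outline of the results}

\subsection{Quenched limit theorems}
Let $\sigma$ be an invertible ergodic transformation of a probability space $(\Omega,\bP)$, and let $T_\om$, $\om\in\Omega$, be nonsingular maps of a probability space $(X,m)$. Write
\[
T^n_\om=T_{\sigma^{n-1}\om}\circ\dots\circ T_\om,\qquad \tau(\om,x)=(\sigma\om,T_\om x),\qquad S_n=S_n\varphi=\sum_{j=0}^{n-1}\varphi\circ\tau^j ,
\]
where $\varphi$ is a function on $\Omega\times X$. Let $\mu=\int\mu_\om\,d\bP(\om)$ be $\tau$-invariant. A quenched theorem describes $S_n(\om,\cdot)$ under $\mu_\om$, for a typical fixed $\om$ and after subtraction of its $\mu_\om$-mean. For such results see \cite{Kif,DFGTV,DHS} and, more recently, \cite{Auer}.

\subsection{Limit theorems for the skew product}
Our subject is the law of $S_n$ under $\mu$. The fiber means usually fluctuate on the scale $\sqrt n$, so integrating a quenched theorem is not enough.

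\subsubsection{Independent maps}
For iid maps and observables not depending on $\om$, one can use the spectral gap of the averaged transfer operator, as in \cite{ANV}.

\subsubsection{Dependent maps}
Fiberwise centered observables over some mixing bases were treated in \cite{H21}. Hafouta \cite{H} then obtained a broad collection of limit theorems without fiberwise centering, for maps that expand only on average. His proofs are the simplest we know of in this generality, and they have three parts. For $\alpha$-mixing bases, multiple correlations are estimated by induction on the number of blocks and inserted into a general combinatorial criterion for cumulants \cite[Corollary 3.2]{H20}. For $\phi$-mixing and $\psi$-mixing bases, a martingale approximation is obtained in two separate cases. The vector valued invariance principle uses a further quenched estimate, \cite[Lemma 24]{DHS}.

\subsection{The results and the method}
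We reprove all the limit theorems stated in \cite[Section 2]{H}. The only dynamical input is the decay estimate in terms of which their hypotheses are formulated (Theorem \ref{decay}). The other results we quote are general theorems of probability, used to draw the final conclusions.

\subsubsection{$\alpha$-mixing bases}
Let $Q_t(\om)=\mu_\om(e^{zS_t})$. At each time we split the evolving density into its $m$-integral and a part of integral zero. This gives an identity
\[
Q_{t+1}-Q_t=\sum_{r\le t}Q_rW_{r,t},
\]
where $W_{r,t}$ depends only on $\om_r,\dots,\om_t$ and is exponentially small in $t-r$. Its average over $\om$ is a scalar recursion for $\mu(e^{zS_t})$, from which an induction on $t$ bounds the cumulants. This replaces both the multiple correlation estimates and the combinatorial criterion. The same identity replaces \cite[Lemma 24]{DHS}.

The splitting is modeled on renewal decompositions of Markov chains. The iterated centerings that appear on averaging are the centered moments, or Boolean cumulants, of Statulevi\v cius \cite[Chapter 4]{SS}. Inductive control of the ratios of consecutive generating functions goes back to Heinrich \cite{Hei} for $m$-dependent variables and to Dobrushin \cite{Dob} for polymer models.

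\subsubsection{$\phi$-mixing bases}
Here we keep the plan of \cite{H}: Gordin's decomposition \cite{Gor}, a duality argument, and approximation of the invariant density by a function of finitely many coordinates. The simplification comes from one observation. Whatever the future of the base is, there is a definite conditional probability that the nonuniform constants were bounded shortly before. Those constants therefore disappear from the estimates, and no case distinction is needed.

\section{Preliminaries and main results}

\subsection{The random maps}
Let $\Omega=\mathcal Y^{\Z}$, let $\sigma$ be the left shift, and let $\bP$ be invariant and ergodic, with expectation $\E$. The map $T_\om$ depends only on $\om_0$, and $\cL_\om$ is its transfer operator with respect to $m$. As in \cite{Buz,H}, these operators act on a Banach space $BV$, dense in $L^1(m)$, whose norm satisfies
\begin{equation}\label{alg}
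\|\one\|=1,\qquad \|g\|_{L^1(m)}\le\|g\|,\qquad \|g\|_\infty\le C_0\|g\|,\qquad \|fg\|\le C_0\|f\|\,\|g\|.
\end{equation}
For complex functions we add the norms of the real and imaginary parts. A time subscript on a random object means evaluation along the orbit of $\om$; thus $\cL_j=\cL_{\sigma^j\om}$. We put $\cL_{r,t}=\cL_{t-1}\cdots\cL_r$ for $r<t$, and $\cL_{t,t}=\mathrm{Id}$.

\subsection{Known results on the cocycle}
The cocycle is assumed to be \emph{good} in the sense of \cite{H}. We use this only through the next statement, which the reader may take as the hypothesis. It combines \cite[Theorem 12 and Corollary 13]{DHS} with \cite[Proposition 4.3.3]{Arn}.

\begin{theorem}\label{decay}
There are probability densities $h_\om\in BV$ with $\cL_\om h_\om=h_{\sigma\om}$, numbers $0<\ve<\lambda/3$, and a tempered random variable $K\ge1$ with $K_t\le e^{\ve|t-r|}K_r$ for all $r,t\in\Z$, such that the following holds. Put $d\mu_\om=h_\om\,dm$ and $L_{r,t}g=\cL_{r,t}(gh_r)/h_t$. For almost every $\om$, all $r\le t$ and all $g\in BV$,
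\begin{align}
\|\cL_{r,t}g-m(g)h_t\|&\le C_0K_re^{-\lambda(t-r)}\|g\|,\label{D1}\\
\|L_{r,t}g-\mu_r(g)\|&\le C_0K_re^{-\lambda(t-r)}\|g\|,\qquad \|1/h_t\|\le K_t.\label{D2}
\end{align}
\end{theorem}

Tempered means that $|t|^{-1}\log K_t\to0$ as $t\to\pm\infty$, almost surely. The variable $K$ can be taken to be the one in \cite{H}. We have enlarged $C_0$ to include the case $r=t$, which amounts to the bound $\|h_t\|\le \mathrm{const}\cdot K_t$ contained in \cite[Theorem 12]{DHS}. Set
\[
\kappa=e^{-(\lambda-\ve)},\qquad \delta=\kappa^{1/2},\qquad\text{so that}\qquad K_re^{-\lambda(t-r)}\le K_t\kappa^{t-r}\quad(r\le t).
\]
By \eqref{D1}, $h_0=\lim_\ell\cL_{-\ell,0}\one$, so $h_0$ depends only on the negative coordinates of $\om$.

\subsection{The observable}
As in \cite{H}, the function $\varphi_\om=\varphi(\om,\cdot)$ depends only on $\om_0$, and throughout the paper
\[
\mu(\varphi)=0,\qquad \|\varphi\|_K:=\esssup_\om K(\om)\|\varphi_\om\|<\infty .
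\]
For $\R^d$-valued $\varphi$ this is required of each component. The letter $C$ denotes constants that do not depend on $\om$ or on the time indices.

\subsection{Limit theorems}
Let $A$ range over events determined by $(\om_j)_{j\le0}$, and $B$ over events determined by $(\om_j)_{j\ge n}$. The coefficients $\alpha_n\le\phi_n\le\psi_n$ are the suprema of
\[
|\bP(A\cap B)-\bP(A)\bP(B)|
\]
divided by $1$, by $\bP(B)$ and by $\bP(A)\bP(B)$, respectively. Our $\phi_n$ is the reverse coefficient $\phi_{n,R}$ of \cite{H}. If $U$ and $V$ are real functions of these two groups of coordinates, then \cite{Br}
\begin{equation}\label{cov}
|\Cov(U,V)|\le\min\big(4\alpha_n\|U\|_\infty\|V\|_\infty,\ 2\phi_n\|U\|_\infty\|V\|_{L^1},\ \psi_n\|U\|_{L^1}\|V\|_{L^1}\big).
\end{equation}
We write $s_n^2=\Var_\mu S_n$, and $N$ for a standard normal variable with distribution function $\Phi$.

\subsubsection{Stretched exponential $\alpha$-mixing}

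\begin{theorem}\label{A}
If $\sum n\alpha_n<\infty$, then $s^2=\lim s_n^2/n$ exists, and $s=0$ if and only if $\varphi=\chi\circ\tau-\chi$ for some $\chi\in L^2(\mu)$. Suppose now that
\begin{equation}\label{se}
\alpha_n\le c_1e^{-c_2n^\eta}\qquad\text{for some }c_1,c_2,\eta>0,
\end{equation}
and put $\gamma=1/\eta$ and $\Delta_n=n^{1/(2+4\gamma)}$. Then:
\begin{enumerate}
\item[(i)] The process $n^{-1/2}S_{[nt]}$ converges in law in $D[0,1]$ to $s$ times a standard Brownian motion.
\item[(ii)] For all $x>0$ and $n\ge1$,
\[
\mu(S_n\ge x\sqrt n)\le\exp\Big(-\frac{x^2}{2(a_1+a_2x/\Delta_n)^{(1+2\gamma)/(1+\gamma)}}\Big).
\]
\item[(iii)] For all integers $p,n\ge1$,
\[
|\mu(S_n^p)-s_n^p\,\E N^p|\le c_0^p(p!)^{1+\gamma}\sum_{1\le q\le(p-1)/2}\frac{n^qp^q}{(q!)^2}.
\]
\end{enumerate}
If $s>0$, then also:
\begin{enumerate}
\item[(iv)] $\sup_x|\mu(S_n\le xs\sqrt n)-\Phi(x)|\le C/\Delta_n$.
\item[(v)] For $n\ge a_3$ and $0\le x<a_4\Delta_n$, we have $s_n>0$ and
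\[
\Big|\log\frac{\mu(\pm S_n\ge xs_n)}{1-\Phi(x)}\Big|\le \frac{a_5(1+x^3)}{\Delta_n}.
\]
\item[(vi)] If $x_n\to\infty$ and $x_n=o(\Delta_n)$, then $S_n/(x_ns\sqrt n)$ satisfies the large deviations principle with speed $x_n^2$ and rate function $x^2/2$.
\end{enumerate}
The positive constants depend only on $c_1,c_2,\eta,\|\varphi\|_K,C_0,\lambda,\ve$ and, in {\rm(iv)} and {\rm(v)}, on $s$.
\end{theorem}

\subsubsection{$\phi$-mixing and $\psi$-mixing}
Let $\cF_0$ be the $\sigma$-algebra on $\Omega\times X$ generated by $x$ and $(\om_j)_{j\ge0}$. Then $\tau^{-1}\cF_0\subset\cF_0$.

\begin{theorem}\label{B}
{\rm(i)} If $\sum\phi_n<\infty$, there is a bounded $\cF_0$-measurable $\chi$ such that, with $u=\varphi+\chi-\chi\circ\tau$, the functions $u\circ\tau^n$ are reverse martingale differences for $(\tau^{-n}\cF_0)$. Moreover, for $x>0$ and $p\ge2$,
\[
\mu\Big(\max_{k\le n}|S_k|\ge xn\Big)\le4\sqrt e\,e^{-nx^2/C},\qquad \Big\|\max_{k\le n}|S_k|\Big\|_{L^p}\le C_p\sqrt n .
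\]

{\rm(ii)} If $\sum n^{1/2}\phi_n<\infty$, then $s^2=\lim s_n^2/n$ exists, and $(\varphi\circ\tau^j)$ can be coupled with iid centered Gaussian variables $N_j$ of variance $s^2$ so that, almost surely,
\[
\max_{k\le n}\Big|S_k-\sum_{j=1}^kN_j\Big|=O\big(n^{1/4}(\log n)^{1/2}(\log\log n)^{1/4}\big).
\]
\end{theorem}

\subsubsection{Vector valued observables}

\begin{theorem}\label{V}
Let $\varphi$ be $\R^d$-valued and let $\alpha_n$ decay exponentially. Then $\Sigma^2=\lim n^{-1}\Cov(S_n)$ exists. It is singular if and only if $e\cdot\varphi$ is an $L^2(\mu)$ coboundary for some unit vector $e$. There is a coupling with iid centered Gaussian vectors $N_j$ of covariance $\Sigma^2$ such that, for every $b>1/4$, almost surely $|S_n-\sum_{j\le n}N_j|=o(n^b)$.
\end{theorem}

\begin{remark}[Comparison with \cite{H}]
Theorem \ref{A} collects the five theorems of \cite{H} on stretched exponential mixing. In (ii) we have restored the factor $\sqrt n$, which is missing there; without it the left side would tend to $1/2$ when $s>0$. We have also made explicit the dependence of the constants on $\lambda,\ve$ and $s$. The correlation bound in \cite{H} contains a term $e^{-cn}$, so it verifies the cumulant criterion used there only with $\min(\eta,1)$ in place of $\eta$. The proof below covers every $\eta>0$.

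For Theorem \ref{B}, \cite{H} assumes in addition that $\esssup K^2\|\varphi_\om\|<\infty$. Its mixing conditions are imposed on $\gamma_n=\psi_n$, or on $\gamma_n=\phi_n$ when $h$ is bounded below. For (i) it assumes $\sum\gamma_n<\infty$. One of its three conditions for (ii) is
\[
\sum_{n\ge2} n^{-2}(\log n)^3\Big(\sum_{k\le n}(k+1)\gamma_k\Big)^2<\infty .
\]
Since the inner sum is at least $n^2\phi_n/2$, this gives $\sum n^2(\log n)^3\phi_n^2<\infty$, and then $\sum n^{1/2}\phi_n<\infty$ by Cauchy--Schwarz. The constants in (i) are discussed in Section \ref{last}.

The approximation in Theorem \ref{V} is stated in \cite{H} for bounded $K$ only.
\end{remark}

\section{Cumulants for $\alpha$-mixing driving processes}

Let $\Gamma_k(Y)$ be the $k$-th cumulant of $Y$, that is, $k!$ times the coefficient of $z^k$ in the logarithm of its moment generating function. Theorem \ref{A} rests on the following bound.

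\begin{theorem}\label{cum}
Assume \eqref{se}. There is $A=A(c_1,c_2,\eta,\|\varphi\|_K,C_0,\lambda,\ve)$ such that for all $k\ge2$, $n\ge1$ and $b_j\in[-1,1]$,
\[
\Big|\Gamma_k\Big(\sum_{j=0}^{n-1}b_j\,\varphi\circ\tau^j\Big)\Big|\le nA^k(k!)^{1+\gamma}.
\]
\end{theorem}

\subsection{The renewal identity}
No mixing is used in this subsection, and $\varphi$ may be $\R^d$-valued. Let $\theta_0\le1$. Take nonrandom $\zeta_j\in\mathbb C^d$ with $|\zeta_j|\le\theta_0$, and with $\zeta_j=0$ for $j<0$. Put $y_j=e^{\zeta_j\cdot\varphi_j}-1$. The exponential series and \eqref{alg} give
\begin{equation}\label{y}
K_j\|y_j\|\le C\theta_0,
\end{equation}
with $C$ independent of $\theta_0$. Define
\[
p_t=h_t\quad(t\le0),\qquad p_{t+1}=\cL_t\big((1+y_t)p_t\big),\qquad Q_t=m(p_t).
\]
Then $Q_t=1$ for $t\le0$. By duality, for $t\ge0$ and bounded $H$,
\begin{equation}\label{dual}
m(Hp_t)=\int\exp\Big(\sum_{j=0}^{t-1}\zeta_j\cdot\varphi_j\circ T^j_\om\Big)\,H\circ T^t_\om\,d\mu_\om .
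\end{equation}
Finally, let $\Pi g=g-m(g)\one$ and
\[
B_jg=\Pi\cL_j\big((1+y_j)g\big),\qquad v_{r,t}=B_{t-1}\cdots B_r\one\quad(v_{t,t}=\one),\qquad W_{r,t}=m(y_tv_{r,t}).
\]
Neither $h$ nor $K$ enters these last definitions. Hence \emph{$W_{r,t}$ depends only on $\om_r,\dots,\om_t$}. It vanishes when $t<0$.

\begin{lemma}\label{ren}
If $\theta_0$ is small enough, then for all $t\in\Z$, almost surely,
\begin{align}
p_t&=\sum_{r\le t}Q_rv_{r,t},&\|v_{r,t}\|&\le CK_t\delta^{t-r},\label{R1}\\
Q_{t+1}-Q_t&=\sum_{r\le t}Q_rW_{r,t},&|W_{r,t}|&\le C\delta^{t-r}.\label{R2}
\end{align}
\end{lemma}

\begin{proof}
Let $R_{r,t}=\Pi\cL_{t-1}\cdots\Pi\cL_r$, with $R_{t,t}=\mathrm{Id}$. Transfer operators preserve integrals, so
\begin{equation}\label{R}
R_{r,t}g=\cL_{r,t}g-m(g)\cL_{r+1,t}\one\qquad(r<t).
\end{equation}
Comparing both terms with $m(g)h_t$ by \eqref{D1}, we get $\|R_{r,t}\|\le CK_t\kappa^{t-r}$. Expanding the factors $1+y_j$ gives
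\[
B_{t-1}\cdots B_r=\sum_{q\ge0}\ \sum_{r\le j_1<\dots<j_q<t}R_{j_q,t}\,y_{j_q}R_{j_{q-1},j_q}\cdots y_{j_1}R_{r,j_1}.
\]
By \eqref{y}, each $y_j$ cancels the factor $K_j$ coming from the operator on its right. Thus, for small $\theta_0$,
\[
\|B_{t-1}\cdots B_r\|\le CK_t\kappa^{t-r}(1+C\theta_0)^{t-r}\le CK_t\delta^{t-r}.
\]
Now $p_t=Q_t\one+\Pi p_t=Q_t\one+B_{t-1}p_{t-1}$. Iterating down to a time $j<\min(t,0)$ yields
\[
p_t=\sum_{j<r\le t}Q_rv_{r,t}+B_{t-1}\cdots B_jh_j.
\]
The last term has norm at most $CK_tK_j\delta^{t-j}$, which tends to $0$ as $j\to-\infty$ because $K$ is tempered. This proves \eqref{R1}. Since $Q_{t+1}-Q_t=m(y_tp_t)$, \eqref{R2} follows from \eqref{R1} and \eqref{y}.
\end{proof}

\subsection{Averaging over the base: proof of Theorem \ref{cum}}
Take $\zeta_j=zb_j$ for $0\le j<n$ and $\zeta_j=0$ otherwise, where $|z|\le\theta_0$. Put $Z_t=\E Q_t$. By \eqref{dual}, $Z_n$ is the moment generating function of the sum in the theorem. For an integer interval $I=[r,t]$ write $W_I=W_{r,t}$ and $|I|=t-r$. Write $\widehat V=V-\E V$.

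\medskip
\emph{Step 1: a scalar recursion.}
Summing \eqref{R2} gives $Q_r=1+\sum_{\max I<r}Q_{\min I}W_I$. So for every bounded $V$,
\[
\E[Q_rV]=Z_r\,\E V+\E[(Q_r-1)\widehat V]=Z_r\,\E V+\sum_{\max I<r}\E\big[Q_{\min I}W_I\widehat V\big].
\]
Take expectations in \eqref{R2} and apply this formula repeatedly. As $W_I=0$ when $\max I<0$, the process stops after finitely many rounds, and we obtain
\begin{equation}\label{Z}
Z_{t+1}-Z_t=\sum_{q\ge1}\sum_{I_1,\dots,I_q}Z_{\min I_q}\,\E V_q,\qquad V_1=W_{I_1},\quad V_{j+1}=W_{I_{j+1}}\widehat V_j .
\end{equation}
The inner sum is over the chains of intervals with $\max I_1=t$ and with gaps $D_j=\min I_j-\max I_{j+1}\ge1$. For fixed $t$ it converges uniformly in $|z|\le\theta_0$, so \eqref{Z} is also an identity of power series in $z$.

\medskip
\emph{Step 2: the size of one term.}
Fix $k$ and $0<\theta\le\theta_0/2$. For a power series $f=\sum f_iz^i$ with bounded random coefficients, put
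\[
|f|_*=\sum_{i=0}^k\|f_i\|_\infty\theta^i .
\]
This seminorm is submultiplicative. Each $W_I$ is holomorphic in $z$, has real coefficients and vanishes at $0$. Cauchy's estimate and \eqref{R2} therefore give $|W_I|_*\le C\theta\delta^{|I|}$. Also $|\E V_q|_*=0$ for $q>k$.

Let $q\ge2$. We can move the centerings from one factor to the other, because $\E[U\widehat V]=\E[\widehat UV]$. Namely, with $U_{q-1}=W_{I_q}$ and $U_{j-1}=W_{I_j}\widehat U_j$,
\[
\E V_q=\Cov(U_j,V_j)\qquad\text{for every }1\le j<q.
\]
Here $U_j$ depends on coordinates up to $\max I_{j+1}$, and $V_j$ on coordinates from $\min I_j$ on. Choose $j$ with the largest gap $D=\max_iD_i$ and apply \eqref{cov} to the coefficients. Each of the $q-2$ centerings inside $U_j$ and $V_j$ costs a factor $2$, so
\begin{equation}\label{term}
|\E V_q|_*\le2^q\alpha_D\prod_{i=1}^q|W_{I_i}|_* .
\end{equation}

\emph{Step 3: induction on $t$.}
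Choose $c\in(0,1]$ with $e^c\le\delta^{-1/2}$ and $c^\eta\le c_2\eta/4$. Put $\beta=ck^{-1/\eta}$ and $\theta=c'\beta$, with $c'\le\theta_0/2$ to be fixed independently of $k$. The series $\Lambda_t=\log Z_{t+1}-\log Z_t$ has no constant term, and it is zero for $t<0$. We claim that
\begin{equation}\label{claim}
|\Lambda_t|_*\le\beta\qquad\text{for all }t.
\end{equation}
Assume this for all times before $t$. Dividing \eqref{Z} by $Z_t$ gives
\[
e^{\Lambda_t}-1=\sum_{q\ge1}\sum_{I_1,\dots,I_q}\E V_q\cdot\exp\Big(-\sum_{\min I_q\le j<t}\Lambda_j\Big).
\]
The exponent has at most $\ell+qD$ terms, where $\ell=\sum|I_i|$ and $D=0$ if $q=1$. Its powers beyond the $k$-th have seminorm zero. Hence the seminorm of the exponential is at most
\[
\sum_{i=0}^k\frac{(\beta\ell+q\beta D)^i}{i!}\le e^{\beta\ell}\sum_{i=0}^k\frac{(q\beta D)^i}{i!}\le e^{\beta\ell}e^q\max(1,\beta D)^k ,
\]
and the factor $e^q$ is not needed when $q=1$.

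A chain is determined by its lengths and its gaps. Summing $|W_I|_*e^{\beta|I|}$ over the length of $I$ gives at most $C_1\theta$, since $\delta e^\beta\le\delta^{1/2}$. For $2\le q\le k$, the number of gap sequences with maximum $D$ is at most $D^{q-1}\le\beta^{1-q}\max(1,\beta D)^k$. Using \eqref{term}, we find
\[
|e^{\Lambda_t}-1|_*\le C_1\theta+\sum_{q=2}^k(2eC_1\theta)^q\beta^{1-q}\sum_{D\ge1}\alpha_D\max(1,\beta D)^{2k}.
\]
Since $\log x\le x^\eta/\eta$, our choice of $c$ gives
\[
\max(1,\beta D)^{2k}\le e^{2k(\beta D)^\eta/\eta}\le e^{c_2D^\eta/2}.
\]
By \eqref{se}, the sum over $D$ is thus at most a constant $C_2$ independent of $k$. Consequently
\[
|e^{\Lambda_t}-1|_*\le\beta\Big(C_1c'+C_2\sum_{q\ge2}(2eC_1c')^q\Big)\le\frac\beta2
\]
once $c'$ is small. The series for the logarithm gives $|\Lambda_t|_*\le-\log(1-\beta/2)\le\beta$, which proves \eqref{claim}.

It follows that $|\log Z_n|_*\le n\beta\le n$. So the $k$-th cumulant has absolute value at most
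\[
n\,k!\,\theta^{-k}=n\,k!\,(cc')^{-k}k^{\gamma k},
\]
and $k^k\le e^kk!$ completes the proof.\qed

\subsection{Covariances}\label{covs}
The reduction in this subsection follows \cite{H}. Let $f$ be a function on $\Omega\times X$ such that $\|f\|_K<\infty$ and $f_\om$ depends only on $(\om_j)_{j\le0}$. Let $G\in L^1(\mu)$ be $\cF_0$-measurable. Define functions of $\om$ by
\[
a=\mu_0(f_0),\qquad g=\mu_0(G_0),\qquad g_\ell=m(G_0\,\cL_{-\ell,0}\one).
\]
We have $\mu(f\cdot G\circ\tau^n)=\E\,\mu_n(G_nL_{0,n}f_0)$, and $\|L_{0,n}f_0-a\|_\infty\le C\kappa^n\|f\|_K$ by \eqref{D2}. Therefore
\begin{equation}\label{base}
\Cov_\mu(f,G\circ\tau^n)=\Cov(a,g\circ\sigma^n)+O\big(\kappa^n\|f\|_K\|G\|_{L^1}\big).
\end{equation}
The function $a$ is bounded by $C\|f\|_K$ and depends on the coordinates $j\le0$. The function $g_\ell\circ\sigma^n$ depends on the coordinates $j\ge n-\ell$.

For $f=G=\varphi$, \eqref{D1} gives $|g-g_\ell|\le C\kappa^\ell$. Taking $\ell=[n/2]$ and using \eqref{cov}, we get
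\begin{equation}\label{two}
|\mu(\varphi\cdot\varphi\circ\tau^n)|\le C(\delta^n+\alpha_{[n/2]}).
\end{equation}

\subsection{From cumulants to limit theorems: proof of Theorem \ref{A}}
We use the following standard results; see also the survey \cite{DJS}. Let $Y$ be centered.

\begin{enumerate}
\item[(a)] If $|\Gamma_k(Y)|\le(k!/2)^{1+\gamma}H\Delta^{2-k}$ for all $k\ge2$, then for $x>0$ \cite[Lemma 2.4 and its corollary]{SS}
\[
P(Y\ge x)\le\exp\big(-\tfrac14\min\{x^2/H,(x\Delta)^{1/(1+\gamma)}\}\big).
\]
\item[(b)] Suppose that $\Var Y=1$ and $|\Gamma_k(Y)|\le(k!)^{1+\gamma}\Delta^{2-k}$ for all $k\ge3$. Put $\Delta_*=\Delta^{1/(1+2\gamma)}$. Then $\sup_x|P(Y\le x)-\Phi(x)|\le C_\gamma/\Delta_*$. If $\Delta\ge C_\gamma$ and $0\le x\le\Delta_*/C_\gamma$, then
\[
\big|\log\big(P(\pm Y\ge x)/(1-\Phi(x))\big)\big|\le C_\gamma(1+x^3)/\Delta_*
\]
\cite[Corollary 2.1 and Lemma 2.3]{SS}. Along a sequence of such variables, $Y/x_n$ satisfies the large deviations principle with speed $x_n^2$ and rate $x^2/2$ whenever $x_n\to\infty$ and $x_n=o(\Delta_*)$ \cite[Theorem 1.1]{DE}.
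\end{enumerate}

If $\sum n\alpha_n<\infty$, then \eqref{two} gives $\sum n|\mu(\varphi\cdot\varphi\circ\tau^n)|<\infty$. Hence $s_n^2=ns^2+O(1)$, and sums over disjoint intervals have bounded covariance. If $s=0$, the functions $-n^{-1}\sum_{k\le n}S_k$ are bounded in $L^2$, and any weak limit point $\chi$ satisfies $\chi\circ\tau-\chi=\varphi$. The converse is clear. Now assume \eqref{se}.

\emph{Parts (ii) and (iv)--(vi).} By Theorem \ref{cum}, (a) applies to $S_n/\sqrt n$ with $H=2^{1+\gamma}A^2$ and $\Delta=\sqrt n/A$. This gives (ii). If $s>0$ and $n$ is large, (b) applies to $S_n/s_n$ with $\Delta$ a constant multiple of $\sqrt n$. This gives (v). It also gives (iv) and (vi), because $s_n/(s\sqrt n)=1+O(1/n)$.

\emph{Part (iii).} Exponentiating the cumulant series gives
\[
\mu(S_n^p)=\sum_{1\le q\le p/2}\frac{p!}{q!}\sum_{\substack{k_1+\dots+k_q=p\\k_i\ge2}}\ \prod_{i=1}^q\frac{\Gamma_{k_i}(S_n)}{k_i!}.
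\]
The term $q=p/2$, present for even $p$, equals $s_n^p\,\E N^p$. Each inner sum has at most $2^p$ terms, and $\prod k_i!\le p!$. So the term with index $q$ is at most $(2A)^p(p!)^{1+\gamma}n^q/q!$ in absolute value. Finally, $q!\le p^q$.

\emph{Part (i).} Fix $0=t_0<\dots<t_l\le1$ and real $e_1,\dots,e_l$. The variance of
\[
n^{-1/2}\sum_ie_i(S_{[nt_i]}-S_{[nt_{i-1}]})
\]
tends to $s^2\sum e_i^2(t_i-t_{i-1})$, and its higher cumulants tend to zero by Theorem \ref{cum}. Thus the finite dimensional distributions converge. By (iii), $\mu(S_n^4)\le Cn^2$. Stationarity and Cauchy--Schwarz then give, for $t_1\le t\le t_2$,
\[
\mu\big((S_{[nt]}-S_{[nt_1]})^2(S_{[nt_2]}-S_{[nt]})^2\big)\le Cn^2(t_2-t_1)^2,
\]
the left side being zero if $t_2-t_1<1/n$. These are the hypotheses of \cite[Theorem 13.5]{Bil}.\qed

\section{Martingale approximation for $\phi$-mixing driving processes}

Let $\cK$ be the transfer operator of $\tau$ on $(\Omega\times X,\cF_0,\mu)$, so that $\E_\mu[f\mid\tau^{-n}\cF_0]=(\cK^nf)\circ\tau^n$. Put $\rho_n=\delta^n+\phi_{[n/2]}$. Theorem \ref{B} follows from the next estimate.

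\begin{proposition}\label{P}
If $\phi_n\to0$, then for all $i,j\ge0$,
\[
\|\cK^j\varphi\|_\infty\le C\rho_j,\qquad \|\cK^i(\varphi\cK^j\varphi)-\mu(\varphi\cK^j\varphi)\|_\infty\le C\rho_{\max(i,j)} .
\]
\end{proposition}

\subsection{Proof of Theorem \ref{B} from Proposition \ref{P}}
We use the inequality of Peligrad, Utev and Wu \cite[Proposition 2]{PUW}. For a bounded centered stationary sequence $(X_i)_{i\in\Z}$, the maximum of the absolute values of the first $n$ partial sums is at least $x$ with probability at most $4\sqrt e\exp(-x^2/(2nM^2))$, where
\[
M=\|X_1\|_\infty+80\sum_{j\ge1}j^{-3/2}\|E(X_1+\dots+X_j\mid X_i,\ i\le0)\|_\infty .
\]
Apply this to the time reversal of $(w\circ\tau^j)$, where $w$ is bounded, centered and $\cF_0$-measurable. Reversal changes the maximum by a factor of at most $2$, so
\begin{equation}\label{puw}
\mu\Big(\max_{k\le n}|S_kw|\ge x\Big)\le4\sqrt e\,e^{-x^2/(8nM(w)^2)},\qquad M(w)=\|w\|_\infty+80\sum_{j\ge1}j^{-3/2}\Big\|\sum_{i=1}^j\cK^iw\Big\|_\infty .
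\end{equation}

\emph{Part (i).} The series $\chi=\sum_{j\ge1}\cK^j\varphi$ converges in $L^\infty$, and $\cK(\varphi+\chi)=\chi$. Hence $\cK u=0$, which is the reverse martingale property. Also $M(\varphi)<\infty$. The two inequalities follow from \eqref{puw}, the second by integration.

\emph{Part (ii).} Since $S_n\varphi-S_nu$ is uniformly bounded, $s^2$ exists and equals $\mu(u^2)$. Put $w=\cK(u^2)-s^2$. By \cite[Corollary 2.8]{CM}, a reverse martingale $S_nu$ with $u\in L^4$ has the required Gaussian approximation provided that $\tau$ is ergodic and $S_nw=O(\sqrt{n\log\log n})$ almost surely.

To check ergodicity, let $G$ be a $\tau$-invariant indicator. Then $\mu_\om(G_\om)$ is $\sigma$-invariant, hence equal to a constant $c$. For $f\in BV$, \eqref{D2} gives $\mu_0(fG_0)=\mu_n(G_nL_{0,n}f)\to c\,\mu_0(f)$. As $BV$ is dense in $L^1(m)$, we get $G=c$.

For the second condition, note that $\cK(u^2)=\cK((\varphi+\chi)^2)-\chi^2$. Thus
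\[
w=\cK f-\mu(f)+(\cK-\mathrm{Id})\chi^2,\qquad f=\varphi^2+2\sum_{j\ge1}\varphi\cK^j\varphi .
\]
In $\sum_i\cK^iw$ the contribution of $(\cK-\mathrm{Id})\chi^2$ telescopes. Proposition \ref{P} therefore gives
\[
\Big\|\sum_{i=1}^n\cK^iw\Big\|_\infty\le C+C\sum_{i=1}^n\sum_{j\ge0}\rho_{\max(i,j)}\le C+C\sum_{k\ge1}\min(k,n)\rho_k .
\]
Hence $M(w)\le C+C\sum k^{1/2}\rho_k<\infty$. The required bound on $S_nw$ follows from \eqref{puw} and the Borel--Cantelli lemma along $n=2^l$.\qed

\subsection{Iterates of the transfer operator: proof of Proposition \ref{P}}
We may assume $\varphi\ne0$. We keep the notation of Section \ref{covs} and first show that
\begin{equation}\label{gl}
\E|g-g_\ell|\le C\kappa^\ell\|G\|_{L^1}.
\end{equation}
By \eqref{D1} and the bound on $1/h$,
\begin{equation}\label{pt}
|g-g_\ell|\le\mu_0(|G_0|)\,\|1/h_0\|_\infty\|h_0-\cL_{-\ell,0}\one\|_\infty\le CK_{-\ell}^2\,\kappa^\ell\mu_0(|G_0|).
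\end{equation}
In particular $g_\ell\to g$ almost surely. It remains to remove the factor $K_{-\ell}^2$.

Choose $c>0$ such that $A=\{\om:\|\varphi_\om\|_{L^1(m)}\ge c\}$ has positive probability. This event depends only on $\om_0$, and $K\le\|\varphi\|_K/c$ on it. Fix $n_0\ge1$ with $\phi_{n_0}\le\bP(A)/2$. Let
\[
A'=\{\om:\sigma^{-\ell-1-n_0}\om\in A\},\qquad Y=|g_{\ell+1}-g_\ell|.
\]
The variable $Y$ depends only on the coordinates $j\ge-\ell-1$. Given these coordinates, $A'$ has conditional probability at least $\bP(A)/2$. On $A'$, both $K_{-\ell}$ and $K_{-\ell-1}$ are at most $e^{\ve(n_0+1)}\|\varphi\|_K/c$. So \eqref{pt} gives
\[
\E Y\le\frac2{\bP(A)}\,\E[Y\one_{A'}]\le C\kappa^\ell\|G\|_{L^1}.
\]
Summing over $\ell$ proves \eqref{gl}. In particular $\E|g_\ell|\le C\|G\|_{L^1}$.

Now replace $g$ by $g_{[n/2]}$ in \eqref{base} and use the $\phi$-mixing bound in \eqref{cov}. The result is
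\begin{equation}\label{main}
|\Cov_\mu(f,G\circ\tau^n)|\le C\rho_n\|f\|_K\|G\|_{L^1}.
\end{equation}
With $f=\varphi$, duality between $L^1$ and $L^\infty$ gives the first assertion. Since $\cK$ contracts $L^\infty$, the second follows when $j\ge i$. For $i>j$, take $f_\om=\varphi_0\,L_{-j,0}\varphi_{-j}$. It depends only on the coordinates up to $0$, and $\|f\|_K\le C\|\varphi\|_K^2$ by \eqref{alg} and \eqref{D2}. Moreover,
\[
\mu\big(G\,\cK^i(\varphi\cK^j\varphi)\big)=\mu\big(\varphi\cdot\varphi\circ\tau^j\cdot G\circ\tau^{i+j}\big)=\mu(f\cdot G\circ\tau^i).
\]
Taking $G=1$ shows that $\mu(f)=\mu(\varphi\cK^j\varphi)$, and \eqref{main} with $n=i$ finishes the proof.\qed

\section{The vector valued invariance principle}

The assertions about $\Sigma^2$ in Theorem \ref{V} follow from the first part of Theorem \ref{A}, applied to the observables $e\cdot\varphi$. For $\xi_j\in\R^d$ and $k\ge1$, let
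\[
F=\exp\Big(i\sum_{0\le j<n}\xi_j\cdot\varphi\circ\tau^j\Big),\qquad G=\exp\Big(i\sum_{n+k\le j<n'}\xi_j\cdot\varphi\circ\tau^j\Big).
\]
For a bounded centered stationary process, Gou\"ezel's theorem \cite[Theorem 1.2]{GO} gives the approximation in Theorem \ref{V} if $|\mu(FG)-\mu(F)\mu(G)|\le Ce^{-ck}$ for all $n,n',k$ and all sufficiently small $\xi_j$. (This is a stronger form of his condition (H).) So the next lemma completes the proof.

\begin{lemma}
If $|\xi_j|\le\theta_0$ for all $j$, then $|\mu(FG)-\mu(F)\mu(G)|\le C(\delta^{k/2}+\alpha_{[k/2]})$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{ren} with $\zeta_j=i\xi_j$ for $0\le j<n$ and $\zeta_j=0$ otherwise. Then $|Q_j|\le1$ for all $j$. For $j\ge n$ we have $Q_j=Q_n=\mu_\om(F)$ and $v_{j,t}=R_{j,t}\one$. Let $r=n+[k/2]$. By \eqref{R}, the sum $\sum_{j=r}^tv_{j,t}$ telescopes to $\cL_{r,t}\one$. Hence \eqref{R1} gives
\[
\|p_t-Q_n\cL_{r,t}\one\|\le CK_t\delta^{t-r}\qquad(t\ge r).
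\]
Next, $G(\om,\cdot)=1+\sum_{n+k\le t<n'}H_t\circ T^t_\om$, where
\[
H_t=(e^{i\xi_t\cdot\varphi_t}-1)\exp\Big(i\sum_{t<j<n'}\xi_j\cdot\varphi_j\circ T^{j-t}_{\sigma^t\om}\Big),\qquad |H_t|\le C/K_t .
\]
By \eqref{dual},
\[
\mu_\om(FG)=Q_n+\sum_tm(H_tp_t)=Q_n\tilde g+O(\delta^{k/2}),\qquad \tilde g=1+\sum_tm(H_t\,\cL_{r,t}\one).
\]
The case $F=1$ shows that $\tilde g=\mu_\om(G)+O(\delta^{k/2})$, so $|\tilde g|\le C$. Therefore
\[
\mu(FG)-\mu(F)\mu(G)=\E[Q_n\tilde g]-\E Q_n\,\E\tilde g+O(\delta^{k/2}).
\]
The function $Q_n$ depends on the coordinates $j<n$, and $\tilde g$ on the coordinates $j\ge r$. Apply \eqref{cov} to their real and imaginary parts.
\end{proof}

\section{A remark on the constants}\label{last}

The constants in Proposition \ref{P} involve $c$, $\bP(A)$ and $n_0$. Under the additional hypotheses of \cite{H}, they can be removed from Theorem \ref{B}(i) by the following argument, which is taken from that paper.

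Suppose that $\esssup K^2\|\varphi_\om\|<\infty$, and take $f=\varphi$ and $\ell=[n/2]$ in Section \ref{covs}. Then $\E a=0$ and $|a|\le CK_0^{-2}$. By \eqref{pt},
\[
\E\big|a\cdot(g-g_\ell)\circ\sigma^n\big|\le Ce^{-(\lambda-3\ve)n/2}\|G\|_{L^1},
\]
so only $\E[a\cdot g_\ell\circ\sigma^n]$ has to be estimated.

If $h\ge c_*>0$, then $\cL_{-\ell,0}\one\le h_0/c_*$, and \eqref{cov} gives the bound $Cc_*^{-1}\phi_\ell\|G\|_{L^1}$. If instead $\psi_\ell\le1/2$, two applications of \eqref{cov} give the bound
\[
\psi_\ell\,\E|a|\,\E|g_\ell|\le2\psi_\ell\,\E|a\cdot g_\ell\circ\sigma^n|\le C\psi_\ell\|G\|_{L^1}.
\]
When $\psi_\ell>1/2$, we simply use $\|\cK^n\varphi\|_\infty\le2\psi_\ell\|\varphi\|_\infty$.

Thus $\sum_n\|\cK^n\varphi\|_\infty$, and with it the constants in Theorem \ref{B}(i), are bounded in terms of $\esssup K^2\|\varphi_\om\|$, $C_0$, $\lambda$, $\ve$, and either $\sum\psi_n$ or the pair $(c_*,\sum\phi_n)$.

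\begin{thebibliography}{99}

\bibitem{ANV} R. Aimino, M. Nicol and S. Vaienti, \emph{Annealed and quenched limit theorems for random expanding dynamical systems}, Probab. Theory Related Fields 162 (2015), 233--274.

\bibitem{Arn} L. Arnold, \emph{Random Dynamical Systems}, Springer, 1998.

\bibitem{Auer} M. Auer, \emph{Quenched limit theorems via mixing of all orders for random dynamical systems}, arXiv:2605.30964.

\bibitem{Bil} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{Br} R. C. Bradley, \emph{Introduction to Strong Mixing Conditions}, Vol. 1, Kendrick Press, 2007.

\bibitem{Buz} J. Buzzi, \emph{Exponential decay of correlations for random Lasota--Yorke maps}, Comm. Math. Phys. 208 (1999), 25--54.

\bibitem{CM} C. Cuny and F. Merlev\`ede, \emph{Strong invariance principles with rate for ``reverse'' martingales and applications}, arXiv:1209.3677; J. Theoret. Probab. 28 (2015), 137--183.

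\bibitem{Dob} R. L. Dobrushin, \emph{Estimates of semi-invariants for the Ising model at low temperatures}, Amer. Math. Soc. Transl. Ser. 2, 177 (1996), 59--81.

\bibitem{DE} H. D\"oring and P. Eichelsbacher, \emph{Moderate deviations via cumulants}, J. Theoret. Probab. 26 (2013), 360--385.

\bibitem{DJS} H. D\"oring, S. Jansen and K. Schubert, \emph{The method of cumulants for the normal approximation}, Probab. Surv. 19 (2022), 185--270.

\bibitem{DFGTV} D. Dragi\v cevi\'c, G. Froyland, C. Gonz\'alez-Tokman and S. Vaienti, \emph{A spectral approach for quenched limit theorems for random expanding dynamical systems}, Comm. Math. Phys. 360 (2018), 1121--1187.

\bibitem{DHS} D. Dragi\v cevi\'c, Y. Hafouta and J. Sedro, \emph{A vector-valued almost sure invariance principle for random expanding on average cocycles}, J. Stat. Phys. 190 (2023). Statements are numbered as in \cite{H}.

\bibitem{Gor} M. I. Gordin, \emph{The central limit theorem for stationary processes}, Soviet Math. Dokl. 10 (1969), 1174--1176.

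\bibitem{GO} S. Gou\"ezel, \emph{Almost sure invariance principle for dynamical systems by spectral methods}, Ann. Probab. 38 (2010), 1639--1671.

\bibitem{H20} Y. Hafouta, \emph{Nonconventional moderate deviations theorems and exponential concentration inequalities}, Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020), 428--448.

\bibitem{H21} Y. Hafouta, \emph{Limit theorems for some skew products with mixing base maps}, Ergodic Theory Dynam. Systems 41 (2021), 241--271.

\bibitem{H} Y. Hafouta, \emph{Large deviations, moment estimates and almost sure invariance principles for skew products with mixing base maps and expanding on the average fibers}, arXiv:2109.11073. Our comparisons refer to the arXiv text.

\bibitem{Hei} L. Heinrich, \emph{A method for the derivation of limit theorems for sums of $m$-dependent random variables}, Z. Wahrsch. Verw. Gebiete 60 (1982), 501--515.

\bibitem{Kif} Y. Kifer, \emph{Limit theorems for random transformations and processes in random environments}, Trans. Amer. Math. Soc. 350 (1998), 1481--1518.

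\bibitem{PUW} M. Peligrad, S. Utev and W. B. Wu, \emph{A maximal $\mathbb L_p$-inequality for stationary sequences and its applications}, Proc. Amer. Math. Soc. 135 (2007), 541--550.

\bibitem{SS} L. Saulis and V. A. Statulevi\v cius, \emph{Limit Theorems for Large Deviations}, Kluwer, 1991.

\end{thebibliography}

\end{document}
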